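\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\Mf}{\mathsf M}
\newcommand{\Nf}{\mathsf N}
\newcommand{\Df}{\mathsf D}
\newcommand{\GG}{\mathsf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\mt}{\mathsf t}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\tr}{tr}
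\DeclareMathOperator{\FP}{FPdim}

\title{McKay Matrices for Factorizable Hopf Algebras and Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every factorizable pivotal Hopf algebra, and more generally every nondegenerate braided pivotal finite tensor category, we construct an invertible square ``character table'' whose columns are generalized eigenvectors of all the McKay matrices $\Mf_V$. Consequently $\det(x-\Mf_V)=\prod_j(x-s_j(V))$, where $s_j(V)$ is the open Hopf link invariant of $V$ and the $j$th simple object. In characteristic $0$ this formula characterizes nondegeneracy, and the local factors of the Grothendieck algebra correspond to the blocks of the category. A variant holds for the Drinfeld double of any finite-dimensional complex Hopf algebra. We also prove that the McKay eigenvalues of any finite braided tensor category over $\CC$ are cyclotomic integers, and hence that so are the Frobenius--Perron dimensions in any finite tensor category over $\CC$. For the double $\Df_n$ of the Taft algebra we find the Jordan form of every McKay matrix, for $n$ even as well as odd.
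\end{abstract}

\maketitle

\section{\bf Introduction}

Let $A$ be a finite-dimensional Hopf algebra over an algebraically closed field $\kk$, with simple modules $S_1,\dots,S_m$ and projective covers $P_1,\dots,P_m$. The tensor product makes the Grothendieck group $\GG_0(A)$ a ring. Multiplication by the class of a module $V$ is recorded by the \emph{McKay matrix}
\[\Mf_V=\big([S_i\ot V:S_j]\big)_{1\le i,j\le m}.\]
Restricting this multiplication to the span of the classes $[P_j]$ in $\GG_0(A)$, that is, to the image of the Cartan map, gives a smaller \emph{fusion matrix} $\Nf_V$. Both definitions make sense in any finite tensor category.

For a complex group algebra, the case studied by McKay \cite{M}, Steinberg \cite{St} observed that the character table diagonalizes all the $\Mf_V$. Brauer characters do the same in positive characteristic \cite{GHR}. Witherspoon \cite{W} treated semisimple almost cocommutative Hopf algebras, and in a semisimple modular category the $S$-matrix plays this role by Verlinde's formula \cite{V}. In general, however, $\Mf_V$ is not diagonalizable \cite{BDLT}.

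Benkart, Biswal, Kirkman, Nguyen and Zhu \cite{BBKNZ} obtained some eigenvectors for arbitrary $A$ from traces of special elements. They gave a complete analysis for one nonsemisimple family, the Drinfeld doubles $\Df_n$ of the Taft algebras with $n$ odd. There they found the eigenvalues with their multiplicities and a basis of generalized eigenvectors. They also showed that the radical of the Grothendieck algebra squares to zero, and that $\Nf_V$ and $\Mf_V$ have the same eigenvalues for a two-dimensional $V$. They asked which Hopf algebras have a character table of generalized eigenvectors, when $\Nf_V$ and $\Mf_V$ share their eigenvalues, what holds in tensor categories, and what happens for even $n$ \cite[Sec.~3.15]{BBKNZ}.

The closest general results concern the projective part. Following work of Lachowska \cite{La} on small quantum groups, Cohen and Westreich \cite{CW} diagonalized $\Nf_V$ for factorizable ribbon Hopf algebras. Gainutdinov and Runkel \cite{GR} extended this to factorizable pivotal finite tensor categories; see also \cite{CKWZ}. In that setting the open Hopf link operators $z_V$ are known to represent the Grothendieck ring faithfully (see \cite{GR}), so each eigenvalue of $\Mf_V$ is a scalar $s_j(V)$ by which $z_V$ acts on some $S_j$. This leaves the multiplicities and the generalized eigenvectors undetermined. Creutzig and Gannon \cite{CG} proposed that open Hopf links should recover the indecomposable summands of the regular representation of the Grothendieck ring.

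In Section 2, we work in a nondegenerate braided pivotal finite tensor category with twist $\theta$ and modified trace $\mt$. The main result (Theorem \ref{main}) is that the $m\times m$ matrix
\[\bS_{ij}=\mt_{P_j}(\theta\,z_{S_i})\]
is invertible, that its columns are generalized eigenvectors of every $\Mf_V$, and that
\[\det(x-\Mf_V)=\prod_{j=1}^m\big(x-s_j(V)\big).\]
In characteristic $0$, we go on to
\begin{itemize}
\item show that this formula holds for all $V$ only if the braiding is nondegenerate (Prop.~\ref{converse});
\item prove that the Grothendieck algebra has one local factor for each block, of dimension the number of simple objects in that block, and that $\Nf_V$ and $\Mf_V$ have the same eigenvalues (Thm.~\ref{blocks});
\item prove that the eigenvalues lie in $\ZZ[e^{2\pi i/N}]$, where $N$ is the order of the twist on the simple objects (Thm.~\ref{cyc});
\item deduce that the McKay eigenvalues of all finite braided tensor categories over $\CC$, and the Frobenius--Perron dimensions in all finite tensor categories over $\CC$, are cyclotomic integers (Cor.~\ref{FP}).
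\end{itemize}
In the semisimple case, the last two statements are due to de Boer and Goeree \cite{dBG}, Coste and Gannon \cite{CoG}, Etingof, Nikshych and Ostrik \cite{ENO1}, and Ng and Schauenburg \cite{NS}.

In Section 3, we return to Hopf algebras. We write the columns of $\bS$ as trace vectors, remove the pivotal hypothesis for all complex Drinfeld doubles (Thm.~\ref{double}), and determine the Jordan form of $\Mf_V$ for every $\Df_n$-module $V$ and every $n\ge2$ (Thm.~\ref{taft}).

\section{\bf McKay Matrices for Nondegenerate Braided Categories}

\emph{In Section 2, $\cC$ is a strict finite tensor category over $\kk$ in the sense of \cite{EGNO}, with a braiding $c$ and a pivotal structure. Unless we say otherwise, $\cC$ is nondegenerate. The letters $P$ and $Q$ denote projective objects.}

\subsection{Preliminaries}
Put $\mu_{X,Y}=c_{Y,X}c_{X,Y}$. \emph{Nondegenerate} means that Lyubashenko's Hopf pairing \cite{Ly} on the coend $L=\int^U U\ot U^*$ is nondegenerate. By Shimizu \cite[Thm.~1.1]{Sh}, this holds if and only if every $V$ with $\mu_{-,V}=\id$ is a direct sum of copies of $\mathbf 1$. Drinfeld centers are nondegenerate \cite[Prop.~8.6.3]{EGNO}.

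Let $Z$ be the commutative algebra of natural endomorphisms of the identity functor, let $\GG=\kk\ot_\ZZ\GG_0(\cC)$, and let $\ptr_U$ be the right partial trace over $U$. The \emph{twist} $\theta_X=\ptr_X(c_{X,X})$ is a unit of $Z$ and satisfies
\begin{equation}\label{bal}\theta_{X\ot Y}=(\theta_X\ot\theta_Y)\mu_{X,Y}\end{equation}
(see \cite[Sec.~3.3]{TV}). It acts on $S_i$ by a scalar $\theta_i$. We do not assume that $\cC$ is ribbon.

The \emph{open Hopf link operator} $z_V\in Z$ is given by $(z_V)_X=\ptr_V(\mu_{X,V})$. The hexagon axioms yield
\begin{equation}\label{hex}\ptr_V(\mu_{W,X\ot V})=\mu_{W,X}(z_V\ot\id_X),\end{equation}
and $[V]\mapsto z_V$ extends to an algebra homomorphism $\GG\to Z$, $v\mapsto z_v$ (see \cite[Sec.~2]{GR}). Let $s_j(v)$ be the scalar by which $z_v$ acts on $S_j$. Nothing in these two paragraphs uses nondegeneracy.

A \emph{trace} is a family $\psi$ of linear forms on the algebras $\End(P)$ such that $\psi(bb')=\psi(b'b)$ for all $b'\colon P\to Q$ and $b\colon Q\to P$. The traces form a vector space $\cT$, on which $Z$ acts by $(\psi z)(b)=\psi(bz)$.

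A nondegenerate category is unimodular \cite[Prop.~4.5]{ENO2}. It therefore has a \emph{right modified trace} \cite{GKP}. This is a trace $\mt$ such that $\mt_{P\ot U}(a)=\mt_P(\ptr_U a)$ for all $U$, and such that the pairings $\Hom(Q,P)\times\Hom(P,Q)\to\kk$, $(b,b')\mapsto\mt(bb')$, are nondegenerate. Thus $\End(\bigoplus_j P_j)$ is a symmetric algebra with center $Z$, and $z\mapsto\mt z$ is a bijection $Z\to\cT$.

For $\gamma\in\End(U)$, define a trace $\chi_{U,\gamma}$ by letting $\chi_{U,\gamma}(b)$, for $b\in\End(P)$, be the trace of $h\mapsto\gamma hb$ on $\Hom(P,U)$. The trace $\chi_U=\chi_{U,\id}$ depends only on $[U]$, and $\chi_{S_i}(\id_{P_j})=\delta_{ij}$. Identifying $[U]$ with $\chi_U$, we obtain
\begin{equation}\label{split}\cT=\GG\oplus\cI,\qquad\text{where}\quad\cI=\{\psi\mid\psi(\id_P)=0\text{ for all }P\}.\end{equation}

\subsection{Traces on projective functors}
The first lemma is a standard fact about bimodules.

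\begin{lemma}\label{proj}
An exact linear functor $F\colon\cC\to\cC$ with projective values is isomorphic to a finite sum
\begin{equation}\label{dec}\bigoplus_r\Hom(Q_r,-)\ot_\kk Q'_r,\end{equation}
with $Q_r$ and $Q'_r$ indecomposable projective.
\end{lemma}

\begin{proof}
Write $\cC=\Lambda\text{-mod}$ for a finite-dimensional algebra $\Lambda$. Then $F=B\ot_\Lambda-$ for a bimodule $B$ that is projective on the right. A projective bimodule resolution of $B$ splits on the right, so tensoring it with $X$ gives a projective resolution of $F(X)$. Hence
\[\Ext^1_{\Lambda\text{-}\Lambda}(B,\Hom_\kk(X,Y))=\Ext^1_\Lambda(F(X),Y)=0.\]
Every simple bimodule has the form $\Hom_\kk(X,Y)$, so $B$ is projective. It is therefore a sum of bimodules $\Lambda e'\ot_\kk e\Lambda$ with $e,e'$ primitive idempotents.
\end{proof}

Call such functors \emph{projective}. Examples are $P\ot-$ and $-\ot P$. By Yoneda's lemma, a natural endomorphism $a$ of \eqref{dec} is a matrix with diagonal entries $a_{rr}\in\End(Q_r)\ot_\kk\End(Q'_r)$. For $\psi\in\cT$, set
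\[T_\psi(a)=\sum_r(\psi\ot\mt)(a_{rr}).\]
Since $\psi$ and $\mt$ are traces, rule (T1) below holds. It shows that $T_\psi$ is independent of the decomposition, even if decomposable $Q_r,Q'_r$ are allowed. The other rules follow by inspecting each summand of \eqref{dec}.
\begin{itemize}
\item[(T1)] $T_\psi(aa')=T_\psi(a'a)$ for natural maps $a'\colon F\to F'$ and $a\colon F'\to F$ of projective functors.
\item[(T2)] $T_\psi(a)=T_\psi(\ptr_U a)$ for $a\in\End(F(-)\ot U)$.
\item[(T3)] If $\psi=\chi_{U,\gamma}$ and $a\in\End(F)$, then $T_\psi(a)=\mt_{F(U)}(a_U\,F(\gamma))$.
\item[(T4)] Let $\nu$ be a natural endomorphism of the identity functor or of $P\ot-$. Then
\[T_\psi(\nu_{F(-)})=\sum_r\psi(\id_{Q_r})\,\mt(\nu_{Q'_r}).\]
In particular, this is $0$ when $\psi\in\cI$.
\end{itemize}

By (T1), the right side of the next formula is a trace in $b\in\End(P)$. So there is a unique linear map $D\colon\cT\to Z$ with
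\begin{equation}\label{D}\mt_P\big(b\,D(\psi)\big)=T_\psi\big((b\ot\id)\mu_{P,-}\big).\end{equation}
By (T3), $D(v)=z_v$ for $v\in\GG$. The map $D$ is a version of the Drinfeld map, and the next result is the form in which we use nondegeneracy.

\begin{proposition}\label{bij}
The map $D$ is bijective.
\end{proposition}

\begin{proof}
Fix $P\ne0$. For an object $U$ and $b\in\End(P\ot U)$, define a natural endomorphism $K(b)$ of $P\ot-$ by
\[K(b)_X=\ptr_U\big[(\id_P\ot c_{U,X})(b\ot\id_X)(\id_P\ot c_{X,U})\big].\]
We claim that every natural endomorphism of $P\ot-$ has this form.

Let $\mathrm{ev}\colon U^*\ot U\to\mathbf 1$ and $\widetilde{\mathrm{ev}}\colon U\ot U^*\to\mathbf 1$ be the evaluations. Given $\beta\colon P\to P\ot U\ot U^*$, take $b=(\id_{P\ot U}\ot\mathrm{ev})(\beta\ot\id_U)$. Sliding the two crossings around the evaluations gives
\[K(b)_X=(\id_P\ot\omega_{U,X})(\beta\ot\id_X),\qquad\omega_{U,X}=(\widetilde{\mathrm{ev}}\ot\id_X)(\id_U\ot\mu_{U^*,X}^{-1}).\]
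The maps $\omega_{U,X}$ induce maps $\omega_X\colon L\ot X\to X$, and hence a morphism $L\to\int_XX\ot X^*\cong L^*$. This is the morphism given by the Hopf pairing of the reverse braiding. It is invertible, since the reverse braiding is also nondegenerate by Shimizu's criterion.

Natural endomorphisms of $P\ot-$ correspond to morphisms $P\to P\ot\int_XX\ot X^*$. So each of them equals $(\id_P\ot\omega_X)(\bar\beta\ot\id_X)$ for some $\bar\beta\colon P\to P\ot L$. As $L$ has finite length, it is a quotient of $U\ot U^*$ for some $U$. As $P$ is projective, $\bar\beta$ lifts to a map $\beta$ as above. This proves the claim.

Now suppose $D(\psi)=0$. We have
\[\mu_{P\ot U,X}=(\id_P\ot c_{X,U})(\mu_{P,X}\ot\id_U)(\id_P\ot c_{U,X}).\]
Applying \eqref{D} to $P\ot U$, and then (T1) and (T2), we get
\[0=T_\psi\big((b\ot\id)\mu_{P\ot U,-}\big)=T_\psi\big(K(b)\mu_{P,-}\big).\]
By the claim and the invertibility of $\mu$, the form $T_\psi$ vanishes on $\End(P\ot-)$.

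For each $j$ we have $P\ot S_j\neq0$, so $P\ot-$ has a summand $\Hom(P_j,-)\ot_\kk Q'$ with $Q'\ne0$. Therefore $\psi(b)\mt(b')=0$ for all $b\in\End(P_j)$ and $b'\in\End(Q')$. Since $\mt$ is nondegenerate, $\psi$ vanishes on every $\End(P_j)$, and so $\psi=0$. Finally, $\dim\cT=\dim Z$.
\end{proof}

Define $Y\colon\cT\to\cT$ by $Y(\psi)=\mt\,\theta\,D(\psi\theta)$. This is a bijection by Proposition \ref{bij}. Equations \eqref{bal} and \eqref{D} give
\begin{equation}\label{Y}Y(\psi)(b)=T_\psi\big((b\ot\id)\theta_{P\ot-}\big),\qquad b\in\End(P).\end{equation}

\subsection{The character table and the characteristic polynomial}
We call the matrix $\bS$ with entries $\bS_{ij}=\mt_{P_j}(\theta z_{S_i})$ the \emph{character table} of $\cC$. In this subsection, McKay matrices are regarded as matrices over $\kk$, whose characteristic is arbitrary.

\begin{theorem}\label{main}
\begin{itemize}
\item[{\rm(a)}] The matrix $\bS$ is invertible.
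\item[{\rm(b)}] For every object $V$, the $j$th column of $\bS$ is a generalized right eigenvector of $\Mf_V$, and the $j$th row of $\bS^{-1}$ is a generalized left eigenvector, both with eigenvalue $s_j(V)$.
\item[{\rm(c)}] The semisimple part of $\Mf_V$ is $\bS\,\mathrm{diag}(s_1(V),\dots,s_m(V))\,\bS^{-1}$. In particular,
\begin{equation}\label{cp}\det(x-\Mf_V)=\prod_{j=1}^m\big(x-s_j(V)\big).\end{equation}
\end{itemize}
The same statements hold for multiplication by any $v\in\GG$.
\end{theorem}

\begin{proof}
(a) By \eqref{Y} and (T4), $Y(\psi)(\id_P)=T_\psi(\theta_{P\ot-})=0$ for $\psi\in\cI$. Thus the bijection $Y$ preserves $\cI$ and induces a bijection of $\cT/\cI$. By \eqref{split}, its matrix in the basis $\chi_{S_1},\dots,\chi_{S_m}$ has entries
\[Y(\chi_{S_i})(\id_{P_j})=\theta_i\,\mt_{P_j}(\theta z_{S_i})=\theta_i\bS_{ij}.\]

(b) and (c) Since $v\mapsto z_v$ is multiplicative, for all $e\geq0$ we have
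\[\big((\Mf_V-s_j(V))^e\,\bS\big)_{ij}=\mt_{P_j}\big(\theta z_{S_i}(z_V-s_j(V))^e\big).\]
The algebra $\End(P_j)$ is local, so $z_V-s_j(V)$ is nilpotent on $P_j$. This proves the statement about columns. The columns form a basis by (a), which gives (c). The rows of $\bS^{-1}$ are then left eigenvectors of the semisimple part of $\Mf_V$, which completes (b).
\end{proof}

\begin{remark}
If $\cC$ is semisimple and ribbon, then $\bS$ is the usual matrix of Hopf link invariants with rescaled columns, and (c) is Verlinde's formula.
\end{remark}

The nondegeneracy hypothesis cannot be weakened.

\begin{proposition}\label{converse}
Let $\cC$ be any braided pivotal finite tensor category in characteristic $0$. If \eqref{cp} holds for all $V$, then $\cC$ is nondegenerate.
\end{proposition}

\begin{proof}
Suppose $\mu_{-,V}=\id$. Then $z_V$ is a scalar, so by \eqref{cp} the matrix $\Mf_V$ has only one eigenvalue, which must be $\FP(V)$. Hence $\tr\Mf_V=m\FP(V)$. Each diagonal entry $[S_i\ot V:S_i]$ is at most $\FP(V)$, so equality holds for every $i$. Taking $S_i=\mathbf 1$ shows that all composition factors of $V$ are $\mathbf 1$. In characteristic $0$ we have $\Ext^1(\mathbf 1,\mathbf 1)=0$ \cite[Thm.~4.4.1]{EGNO}, so $V$ is a sum of copies of $\mathbf 1$. Now apply Shimizu's criterion.
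\end{proof}

\subsection{Blocks and the fusion matrix $\Nf_V$}
Let $B$ run over the blocks of $\cC$. Let $\ell(B)$ be the number of simple objects in $B$, and let $\mathsf C_B$ be its Cartan matrix. We have $Z=\prod_BZ_B$ with each $Z_B$ local. So $s_j$ depends only on the block $B$ containing $S_j$, and we denote it by $s_B$.

\begin{theorem}\label{blocks}
Assume that $\kk$ has characteristic $0$.
\begin{itemize}
\item[{\rm(a)}] The matrix $\Nf_V$ is diagonalizable, and $\det(x-\Nf_V)=\prod_B(x-s_B(V))^{\operatorname{rank}\mathsf C_B}$. Hence $\Nf_V$ and $\Mf_V$ have the same set of eigenvalues.
\item[{\rm(b)}] We have $s_i=s_j$ if and only if $S_i$ and $S_j$ lie in the same block.
\item[{\rm(c)}] We have $\GG=\prod_B\GG_B$, where $\GG_B$ is a local algebra of dimension $\ell(B)$ with character $s_B$. If $\ell=\max_B\ell(B)$, then $(\operatorname{rad}\GG)^\ell=0$, and every Jordan block of every $\Mf_V$ has size at most $\ell$.
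\end{itemize}
\end{theorem}

The diagonalizability in (a) is due to \cite{CW,GR}. We recover it because its proof is needed for (b).

\begin{proof}
(a) Let $\cP\subseteq\GG$ be the span of the $\chi_Q$ with $Q$ projective. Then $\cP=\bigoplus_B\cP_B$, where $\dim\cP_B=\operatorname{rank}\mathsf C_B>0$. As a subspace of $\cT$, the space $\cP_B$ is stable under $Z$, and each $z\in Z$ acts on it by the scalar that it takes on the simple objects of $B$.

Decompose the functor $-\ot Q$ as in \eqref{dec}. For $b\in\End(P)$, \eqref{Y} and (T3) give
\[Y(\chi_Q)(b)=\mt_{P\ot Q}\big((b\ot\id)\theta_{P\ot Q}\big)=\sum_r\mt(\theta_{Q'_r})\,\tr\big(b\mid\Hom(Q_r,P)\big).\]
The trace $\mt$ makes $\Hom(Q_r,P)$ dual to $\Hom(P,Q_r)$, so the last factor equals $\chi_{Q_r}(b)$. Hence $Y(\cP)=\cP$. It follows that
\[\Phi(v)=Y(v\theta^{-1})=\mt\,\theta z_v\]
defines a bijection $\Phi\colon\cP\to\cP$. Since $\Phi(v[V])=\Phi(v)z_V$, multiplication by $[V]$ on $\cP$ is conjugate to the operator that acts on each $\cP_B$ by $s_B(V)$. Comparison with \eqref{cp} finishes (a).

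(b) Let $\psi\in\cI$. By \eqref{D}, \eqref{hex}, (T2) and (T4), for all $b\in\End(P)$ and all projective $Q$,
\[\mt_P\big(b\,z_QD(\psi)\big)=T_\psi\big((b\ot\id)\mu_{P,\,-\ot Q}\big)=0.\]
Thus $z_vD(\psi)=0$ for all $v\in\cP$. Given $B$, choose $v\in\cP$ with $0\ne\Phi(v)\in\cP_B$. Then $z_v$ has a nonzero component in $Z_B$. So the component of $D(\psi)$ in the local algebra $Z_B$ is not a unit.

This shows that $D(\cI)\subseteq\operatorname{rad}Z$. By \eqref{split} and Proposition \ref{bij}, $Z=D(\GG)+\operatorname{rad}Z$. Hence $(s_B)_B\colon\GG\to\prod_B\kk$ is surjective, and the $s_B$ are distinct.

(c) The commutative algebra $\GG$ is a product of local algebras, one for each of its characters. The characteristic polynomial of multiplication by $v$ is $\prod_s(x-s(v))^{d_s}$, where $d_s$ is the dimension of the factor with character $s$. Choose $v$ separating the characters and compare with \eqref{cp}. The last assertions hold because the radical of a local algebra of dimension at most $\ell$ has zero $\ell$th power.
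\end{proof}

\begin{remark}
Part (b) fails in characteristic $p$. The double of $\kk[\ZZ/p]$ has $p$ blocks, while its algebra $\GG\cong\kk[\ZZ/p]$ is local.
\end{remark}

\subsection{The eigenvalues are cyclotomic}
In this subsection $\kk=\CC$. By Etingof's theorem \cite{E}, there is an $N_0\geq1$ such that $\mu_{X,Y}^{N_0}$ is unipotent for all $X,Y$. By \eqref{bal}, the finite set of numbers $\theta_i^{N_0}$ is then closed under multiplication, so the $\theta_i$ are roots of unity. Let $N$ be the least common multiple of their orders. All the maps $\theta_X^N$ and $\mu_{X,Y}^N$ are unipotent.

We will use traces of rotations of tensor powers, as in the theory of higher Frobenius--Schur indicators \cite{NS}. Fix a simple object $V$ and regard $\theta_V$ as a scalar. Let $\delta_n=c_{V,V^{\ot(n-1)}}\in\End(V^{\ot n})$, with $\delta_1=\id$. The braid $\delta_n^n$ is the full twist, so $\theta_{V^{\ot n}}=\theta_V^n\delta_n^n$.

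\begin{lemma}\label{torus}
Let $a_n=\mu_{P,V^{\ot n}}(\id_P\ot\delta_n)$. Then $\ptr_{V^{\ot n}}(a_n)=\theta_V^{n-1}\ptr_V(\mu_{P,V}^n)$.
\end{lemma}

\begin{proof}
Let $n\ge2$, and write $\tau$ for $\mu_{P,V}$ acting on the first two tensor factors. Apply the braid relation $\sigma_1\sigma_2^2\sigma_1\sigma_2=\sigma_1^2\sigma_2\sigma_1^2$ to the three strands $P$, $V$, $V^{\ot(n-1)}$. It gives
\[a_n=(\mu_{P,V^{\ot(n-1)}}\ot\id_V)(\id_P\ot\delta_n)\,\tau.\]
Also $\delta_n=(\id\ot c_{V,V})(\delta_{n-1}\ot\id_V)$. Taking the partial trace over the last factor, we find $\ptr_V(a_n\tau^e)=\theta_V\,a_{n-1}\tau^{e+1}$ for all $e\ge0$. Iterate, and note that $a_1=\tau$.
\end{proof}

\begin{theorem}\label{cyc}
Every eigenvalue of every McKay matrix of $\cC$ lies in $\ZZ[e^{2\pi i/N}]$.
\end{theorem}

\begin{proof}
The values of $s=s_j$ on objects are algebraic integers. So it suffices to show that $s(V)\in\mathbb Q(e^{2\pi i/N})$ for $V$ simple.

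Let $n\equiv1\pmod N$. Put $\gamma_n=\theta_V\delta_n\theta_{V^{\ot n}}^{-1}$ and $\psi_n=\chi_{V^{\ot n},\gamma_n}$. By \eqref{Y}, (T3), \eqref{bal} and Lemma \ref{torus},
\[Y(\psi_n)(b)=\theta_V\,\mt\big((b\theta_P\ot\id)a_n\big)=\theta_V^n\,\mt_{P\ot V}\big((b\theta_P\ot\id)\mu_{P,V}^n\big).\]
Here $\theta_V^n=\theta_V$. Moreover $\mu_{P,V}^n$ is a polynomial function of $n$, since $\mu_{P,V}^N$ is unipotent. As $Y$ is a linear bijection of a finite-dimensional space, $\psi_n$ is also polynomial in $n$. So there are $f_1,\dots,f_m\in\CC[x]$ with
\[f_k(n)=\psi_n(\id_{P_k})=\tr\big(\gamma_n\mid\Hom(P_k,V^{\ot n})\big)\qquad\text{for all }n\equiv1\pmod N.\]
The map $\gamma_n^n=\theta_{V^{\ot n}}^{1-n}$ is unipotent. Therefore $f_k(n)$ is a sum of $[V^{\ot n}:S_k]$ roots of unity, each of order dividing $n$. In particular, $f_k$ has algebraic coefficients.

Let $E$ be a Galois number field containing these coefficients, the numbers $s(S_k)$, and $e^{2\pi i/N}$. Let $p\equiv1\pmod N$ be a prime not dividing the denominators of the $f_k$, and let $\mathfrak p$ be a prime of $E$ above $p$. A $p$th root of unity is congruent to $1$ modulo every prime above $p$. Hence
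\[[V^{\ot p}:S_k]\equiv f_k(p)\equiv f_k(0)\pmod{\mathfrak p}.\]
It follows that
\[s(V)^p=\sum_k[V^{\ot p}:S_k]\,s(S_k)\equiv y\pmod{\mathfrak p},\qquad\text{where }y=\sum_kf_k(0)s(S_k)\]
does not depend on $\mathfrak p$.

Let $\sigma\in\mathrm{Gal}(E/\mathbb Q(e^{2\pi i/N}))$. By Chebotarev's theorem, $\sigma$ is the Frobenius element over $\mathbb Q$ of infinitely many unramified primes $\mathfrak p$. They lie above primes $p\equiv1\pmod N$. Thus $\sigma(s(V))\equiv y$ modulo infinitely many primes, and so $\sigma(s(V))=y$. This holds for every such $\sigma$, including the identity, so $s(V)$ is fixed by all of them.
\end{proof}

\begin{corollary}\label{FP}
\begin{itemize}
\item[{\rm(a)}] In any finite braided tensor category over $\CC$, all eigenvalues of all McKay matrices are cyclotomic integers.
\item[{\rm(b)}] In any finite tensor category over $\CC$, all Frobenius--Perron dimensions are cyclotomic integers.
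\end{itemize}
\end{corollary}

\begin{proof}
(a) Let $\mathcal B$ be the category. We pass to a pivotal cover, as in \cite[Rem.~3.1]{ENO1}. The Drinfeld isomorphisms $X\cong X^{**}$ yield a monoidal isomorphism $\rho_X\colon X\to X^{****}$ \cite[Sec.~8.10]{EGNO}. It is built from the braiding and the duality, and the functor $(-)^{**}$ is braided, so $\rho_X^{**}=\rho_{X^{**}}$. Thus $(-)^{**}$ generates a braided action of $\ZZ/2$.

The equivariantization $\mathcal B'$ consists of the pairs $(X,\phi)$ with $\phi\colon X\to X^{**}$ and $\phi^{**}\phi=\rho_X$. It is a finite braided tensor category, with pivotal structure given by $\phi$. Every simple $X$ lifts to $\mathcal B'$, by rescaling its Drinfeld isomorphism. So $\GG_0(\mathcal B)$ is a quotient ring of $\GG_0(\mathcal B')$, which is a subring of the Grothendieck ring of the Drinfeld center of $\mathcal B'$. Theorem \ref{cyc} applies to this center. The eigenvalues of $\Mf_V$ are the roots of the minimal polynomial of $[V]$, so the conclusion passes to subrings and quotients.

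(b) Let $I$ be the right adjoint of the forgetful functor from the Drinfeld center. Then $\FP(X)=\FP(I(X))/\FP(I(\mathbf 1))$ \cite[Lem.~6.2.4]{EGNO}. The numerator and denominator are McKay eigenvalues of the center, so they are cyclotomic by (a). Finally, $\FP(X)$ is an algebraic integer.
\end{proof}

\section{\bf Factorizable Hopf Algebras and Drinfeld Doubles}

\emph{In Section 3, Hopf algebras and their modules are finite-dimensional, and $\kk=\CC$ from Section \ref{nonpiv} on.}

\subsection{The columns of $\bS$ as trace vectors}
Let $A$ be quasitriangular, with Drinfeld element $u$ and with $R_{21}R=\sum Q^1\ot Q^2$. Its module category is nondegenerate exactly when $A$ is factorizable. The category is pivotal when the square of the antipode is conjugation by a grouplike element $g$, called a \emph{pivot}. Every Drinfeld double $\Df(H)$ is factorizable, and a pivot of $H$ is a pivot of $\Df(H)$.

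Suppose that $A$ is factorizable with pivot $g$. Write $P_j=Ae_j$ with $e_j$ a primitive idempotent, and let $\lambda\in A^*$ be a nonzero right integral. Then
\[\theta=u^{-1}g,\qquad z_V=\sum Q^1\tr_V(gQ^2),\]
and the modified trace is given by the form $a\mapsto\lambda(ga)$ \cite{BBG}. Theorem \ref{main} now reads as follows.

\begin{corollary}
Let $x_j=\sum\lambda(g\theta Q^1e_j)\,gQ^2\in A$. The $m$ trace vectors $[\tr_{S_1}(x_j)\ \cdots\ \tr_{S_m}(x_j)]^{\tt T}$ form a basis of $\kk^m$. For every $A$-module $V$, the $j$th of them is a generalized eigenvector of $\Mf_V$, and its eigenvalue is the scalar by which $z_V$ acts on $S_j$.
\end{corollary}

\subsection{The double of an arbitrary Hopf algebra}\label{nonpiv}
Let $H$ be any Hopf algebra, with antipode $S$ and counit $\varepsilon$. Let $r$ be the order of $S^2$, which is finite by Radford's theorem, and let $\zeta=e^{2\pi i/r}$. Form $H'=H\rtimes\langle g\rangle$, where $g$ is grouplike of order $r$ and $ghg^{-1}=S^2(h)$. Then $g$ is a pivot, so Section 2 applies to $\cC=\Df(H')$-mod. In this subsection $S_j$, $P_j$, $s_j$ and $\GG$ refer to that category.

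The character $hg^i\mapsto\varepsilon(h)\zeta^i$ of $H'$ is central in $H'^*$. It therefore defines two things:
\begin{itemize}
\item a central grouplike element $\kappa\in\Df(H')$ of order $r$;
\item a one-dimensional $\Df(H')$-module $\mathsf L$, on which $H'$ acts by this character and $H'^*$ acts by its counit.
\end{itemize}
The formula for the canonical $R$-matrix shows that $\mu_{W,\mathsf L}$ is the action of $\kappa$ on $W$, and that $c_{\mathsf L,\mathsf L}=\id$. Hence $\theta_{\mathsf L}=\zeta$ and $z_{\mathsf L}=\zeta\kappa$.

We have $\Df(H')/(\kappa-1)=\Df(H)\rtimes\langle g\rangle$, where $g$ acts as conjugation by the Drinfeld element of $\Df(H)$. Since this action is inner, the simple modules of the quotient remain simple over $\Df(H)$. Each simple $\Df(H)$-module has exactly $r$ extensions, and tensoring with $\mathsf L$ permutes them transitively.

Let $J=\{j\mid s_j(\mathsf L)=1\}$. For $j\in J$, the element $z_{\mathsf L}$ acts on $P_j$ as the identity, because it has finite order. So for a $\Df(H)$-module $V$, the action of $z_V$ on $P_j$ and the scalar $s_j(V)$ can be defined using any extensions of the composition factors of $V$.

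Define $j\mapsto j'$ by $S_{j'}=S_j\ot\mathsf L$. This permutation preserves $J$, because $\kappa$ acts trivially on $\mathsf L$. Let $J_0$ be a set of representatives for its orbits of size $r$ in $J$.

\begin{theorem}\label{double}
The matrix $\big(\mt_{P_j}(\theta z_W)\big)$, with rows indexed by the simple $\Df(H)$-modules $W$ and columns by $j\in J_0$, is square and invertible. For every $\Df(H)$-module $V$, column $j$ is a generalized eigenvector of $\Mf_V$ with eigenvalue $s_j(V)$, and
\[\det(x-\Mf_V)=\prod_{j\in J_0}\big(x-s_j(V)\big).\]
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $\Sigma(v)=(\mt_{P_j}(\theta z_v))_j$ is a bijection $\GG\to\CC^m$. Let $f=\frac1r\sum_{i=0}^{r-1}[\mathsf L]^i$. The idempotent $z_f$ acts on $P_j$ as $1$ if $j\in J$, and as $0$ otherwise. So $\Sigma$ maps $f\GG$ bijectively onto $\CC^J$.

Write $\GG=\bigoplus_\eta\GG^\eta$, where $\GG^\eta$ is spanned by the simple modules on which $\kappa$ acts by $\eta$. By the discussion above, restriction identifies $f\GG^1$ with the complex Grothendieck algebra of $\Df(H)$.

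For a simple module $W$ and any $P$, equation \eqref{bal} gives $\mt(\theta_{P\ot W})=\theta_W\,\mt_P(\theta z_W)$. If $[W]\in\GG^\eta$ and $j\in J$, it follows that
\[\theta_W\Sigma(W)_{j'}=\mt(\theta_{P_j\ot\mathsf L\ot W})=\theta_{\mathsf L\ot W}\,\Sigma(\mathsf L\ot W)_j=\zeta\eta\,\theta_W\Sigma(W)_j.\]
Thus $\Sigma$ maps $f\GG^\eta$ into $\{y\in\CC^J\mid y_{j'}=\zeta\eta\,y_j\text{ for all }j\}$. These subspaces are independent, and the images of the $f\GG^\eta$ together span $\CC^J$. So each of these maps is bijective.

Take $\eta=1$. Since $\zeta$ has order $r$, a vector with $y_{j'}=\zeta y_j$ vanishes on the orbits of size less than $r$, and it is freely determined by its coordinates in $J_0$. This proves the first assertion. The rest follows as in the proof of Theorem \ref{main}(b),(c).
\end{proof}

\begin{remark}
If $A$ is factorizable, then $\Df(A)$ is a twist of $A\ot A$ \cite{Sc}, and the $\Df(A)$-module $V\boxtimes\mathbf 1$ has McKay matrix $\Mf_V\ot\mathrm I_m$. So Theorem \ref{double} determines the characteristic polynomial of $\Mf_V$ for every factorizable complex Hopf algebra, pivotal or not.
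\end{remark}

\subsection{The double of the Taft algebra for all $n$}
Let $n\ge2$. We use the notation of \cite[Sec.~3.1]{BBKNZ} for $\Df_n$ and its simple modules $V(\ell,s)$, where $1\le\ell\le n$, $s\in\ZZ/n$ and $\dim V(\ell,s)=\ell$. The generator $b$ is a pivot. There are $n$ blocks with one simple module and $n(n-1)/2$ blocks with two \cite{CMS,Ch}. So Theorem \ref{blocks} already shows that the radical of $\GG$ has dimension $n(n-1)/2$ and square zero. For odd $n$, this is proved in \cite[Sec.~3.13]{BBKNZ}.

To locate the Jordan blocks, we use the following rules for $v_{\ell,s}=[V(\ell,s)]$, which hold for all $n$ \cite{CMS,Ch}:
\begin{equation}\label{rules}\begin{gathered}
v_{1,1}v_{\ell,s}=v_{\ell,s+1},\qquad v_{2,0}v_{1,s}=v_{2,s},\qquad v_{2,0}v_{n,s}=2v_{n-1,s+1}+2v_{1,s},\\
v_{2,0}v_{\ell,s}=v_{\ell+1,s}+v_{\ell-1,s+1}\quad(2\le\ell<n).
\end{gathered}\end{equation}
For $0\le s<n$, set
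\[p_{\ell,s}(\xi,\eta)=(\xi\eta)^s\sum_{j=0}^{\ell-1}\xi^j\eta^{\ell-1-j},\qquad p_V=\sum_{\ell,s}[V:V(\ell,s)]\,p_{\ell,s},\qquad\partial=\xi\frac{\partial}{\partial\xi}-\eta\frac{\partial}{\partial\eta}.\]
If $\rho^2=\xi\eta$, then $p_{\ell,s}=\rho^{2s+\ell-1}U_{\ell-1}\big(\frac{\xi+\eta}{2\rho}\big)$, where $U_{\ell-1}$ is the Chebyshev polynomial of the second kind.

\begin{theorem}\label{taft}
Let $\{\xi,\eta\}$ run over the unordered pairs of $n$th roots of unity, allowing $\xi=\eta$, and fix an order on each pair. Put $\mathbf v=(p_{\ell,s}(\xi,\eta))_{\ell,s}$, and put $\mathbf v'=(\partial p_{\ell,s}(\xi,\eta))_{\ell,s}$ when $\xi\ne\eta$.
\begin{itemize}
\item[{\rm(a)}] These vectors form a basis of $\CC^{n^2}$. For every $\Df_n$-module $V$,
\[\Mf_V\mathbf v=p_V(\xi,\eta)\mathbf v,\qquad\Mf_V\mathbf v'=p_V(\xi,\eta)\mathbf v'+\partial p_V(\xi,\eta)\mathbf v.\]
So a pair with $\xi\neq\eta$ contributes a Jordan block of size $2$ exactly when $\partial p_V(\xi,\eta)\neq0$.
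\item[{\rm(b)}] Let $V=V(\ell,s)$ with $\ell\ge2$. Every pair with $\xi\ne\eta$ contributes a block of size $2$, except when $\ell$ is odd and $\eta=-\xi$. The number of such blocks is $n(n-2)/2$ if $n$ is even and $\ell$ is odd, and it is $n(n-1)/2$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
(a) In $\CC[\epsilon]/(\epsilon^2)$, put $\tilde\xi=\xi(1+\epsilon)$ and $\tilde\eta=\eta(1-\epsilon)$. Then $(\tilde\xi\tilde\eta)^n=1$ and $\tilde\xi^n+\tilde\eta^n=2$. We also have the polynomial identities
\[(\xi+\eta)p_{\ell,0}=p_{\ell+1,0}+\xi\eta\,p_{\ell-1,0},\qquad(\xi+\eta)p_{n,0}=\xi^n+\eta^n+2\xi\eta\,p_{n-1,0}.\]
So the linear map
\[v_{\ell,s}\longmapsto p_{\ell,s}(\tilde\xi,\tilde\eta)=p_{\ell,s}(\xi,\eta)+\epsilon\,\partial p_{\ell,s}(\xi,\eta)\]
respects \eqref{rules}. Since $v_{1,1}$ and $v_{2,0}$ generate $\GG$, it is an algebra homomorphism. This gives the two displayed equations.

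The generators map to $\xi\eta$ and $\xi+\eta+(\xi-\eta)\epsilon$. So the image is $\CC$ if $\xi=\eta$, and it is all of $\CC[\epsilon]/(\epsilon^2)$ otherwise. Distinct pairs give distinct homomorphisms modulo $\epsilon$. By the Chinese remainder theorem, $\GG$ maps onto the product of the images, which has dimension $n+2\binom n2=n^2$. Hence the vectors form a basis.

(b) Put $w=\xi/\eta\ne1$. Up to a nonzero factor, $\partial p_{\ell,s}(\xi,\eta)$ equals
\[(w-1)^2\sum_{j=0}^{\ell-1}(2j-\ell+1)w^j=(\ell-1)(w^{\ell+1}-1)-(\ell+1)w(w^{\ell-1}-1).\]
This vanishes when $w=-1$ and $\ell$ is odd. There are no other solutions in roots of unity. This is a theorem of Cyr \cite{Cy} on the equation $\tan\ell x=\ell\tan x$, and we include a short argument.

Suppose the expression vanishes. If one of $w^{\ell\pm1}$ equals $1$, then both do, so $w=-1$ and $\ell$ is odd. Otherwise
\[\frac{\ell+1}{\ell-1}=\frac{w^{\ell+1}-1}{w(w^{\ell-1}-1)}.\]
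For a root of unity $w'\ne1$, any $p$-adic valuation of $w'-1$, normalized to be $1$ on $p$, lies in $[0,1/(p-1)]$. So the rational number $(\ell+1)/(\ell-1)>1$ has valuation $0$ at each odd prime and at most $1$ at $2$. It therefore equals $2$, and $\ell=3$. The equation becomes $2(w-1)^2(w^2-1)=0$, which contradicts $w^{\ell-1}\neq1$.
\end{proof}

For $V=V(2,0)$, the eigenvalues are the sums $\xi+\eta$, and a nonzero sum determines the pair. When $n$ is odd, this recovers the spectrum found in \cite{BBKNZ}. When $n$ is even, the $n/2$ pairs $\{\xi,-\xi\}$ give the eigenvalue $0$ multiplicity $n$, with $n/2$ Jordan blocks of size $2$. This settles the last question of \cite[Sec.~3.15]{BBKNZ}.

\subsection{Further Questions}
The following problems are not resolved here.
\begin{itemize}
\item Is there a formula for the multiplicities of the McKay eigenvalues of a Hopf algebra that is not factorizable? Proposition \ref{converse} shows that \eqref{cp} itself cannot be the answer.
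\item Theorem \ref{blocks} gives the dimension of each local algebra $\GG_B$. Which invariants of $B$ determine its Loewy length, and the sizes of the individual Jordan blocks?
\item Do the irreducible characters of the Grothendieck ring of every finite tensor category over $\CC$ take cyclotomic values? Corollary \ref{FP} proves this for braided categories, and for the Frobenius--Perron character in general.
\end{itemize}

\end{document}
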